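# A short proof of the structure theorem for sets well approximated by zero sets of harmonic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the structure theorem of Badger, Engelstein and Toro, including its sharp dimension bounds. A harmonic polynomial is determined up to a scalar by its zero set, so its frequency is a continuous function of that set. This assigns a frequency to the approximated set at every point and scale, and the stratification follows from the fact that this frequency cannot rise across a non-integer value as one zooms in. We also give short proofs of their detectability theorem and of their improved bounds for boundaries of two-sided NTA domains.

## 1. Introduction

Fix $n\ge2$ and $d\ge 2$. Write $\Sigma_p$ for the zero set of a real polynomial $p$ on $\mathbb R^n$. Let $\mathcal H_k$ be the family of zero sets of nonconstant harmonic polynomials of degree at most $k$ that vanish at $0$. Let $\mathcal F_k$ be the family of zero sets of homogeneous harmonic polynomials of degree $k$.

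Balls $B(x,r)$ are open, and $B_R=B(0,R)$. For sets $E,F$ containing $0$, put
$$D_R(E,F)=\max\Big\{\sup_{z\in E\cap B_R}\operatorname{dist}(z,F),\ \sup_{z\in F\cap B_R}\operatorname{dist}(z,E)\Big\}.$$
Let $\mathcal S$ be one of the families $\mathcal H_k,\mathcal F_k$. For $x\in A\subseteq\mathbb R^n$ and $r>0$, put
$$A_{x,r}=\frac{A-x}{r},\qquad \Theta_A^{\mathcal S}(x,r)=\inf_{S\in\mathcal S}D_1(A_{x,r},S).$$
We say that $A$ is *well approximated by $\mathcal S$ along $E\subseteq A$* if
$$\lim_{r\to0}\ \sup_{x\in K}\Theta_A^{\mathcal S}(x,r)=0\quad\text{for every compact }K\subseteq E.$$
If $E=A$, we say that $A$ is *well approximated by $\mathcal S$*. This is called "locally bilaterally well approximated" in [BET]. If $E=\{x\}$, we call $x$ an *$\mathcal S$ point* of $A$.

**Theorem A** ([BET, Theorem 1.1]). *Let $A\subseteq\mathbb R^n$ be nonempty and well approximated by $\mathcal H_d$. Then $A$ is a disjoint union $A_1\cup\dots\cup A_d$ such that, for $1\le k\le d$:*

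- (i) *$x\in A_k$ if and only if $x$ is an $\mathcal F_k$ point of $A$;*
- (ii) *$U_k=A_1\cup\dots\cup A_k$ is relatively open in $A$;*
- (iii) *$U_k$ is well approximated by $\mathcal H_k$;*
- (iv) *$A$ is well approximated by $\mathcal F_k$ along $A_k$;*
- (v) *for $1\le l<k$, $U_l$ is relatively open and $A_{l+1}\cup\dots\cup A_k$ is relatively closed in $U_k$;*
- (vi) *$A_1$ is dense in $A$.*

*If $A$ is closed, then moreover:*

- (vii) *$A$ has Hausdorff and upper Minkowski dimension $n-1$;*
- (viii) *$A\setminus A_1$ has upper Minkowski dimension at most $n-2$.*

As in [BET], the upper Minkowski dimension $\overline{\dim}_M$ of an unbounded set is the supremum over its bounded subsets.

### Previous results

These sets arise in the two-phase problem for harmonic measure of Kenig and Toro [KT]. Badger obtained the decomposition (i) for those free boundaries using tangent measures [B1]. He then proved that the flat points form an open set, assuming that all tangent sets are homogeneous [B2]. Badger and Lewis [BL] developed a general theory of local set approximation and obtained Minkowski dimension bounds for the free boundaries.

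Theorem A is due to Badger, Engelstein and Toro, and theirs is the only proof I know of. It has three stages.

1. A detectability theorem (Theorem C below) is proved from uniform Łojasiewicz-type estimates and the Logunov–Malinnikova theorem on analyticity of ratios of harmonic functions [LM].
2. The structure theorems of [BL] are applied repeatedly, removing one degree at a time.
3. The dimension bounds are deduced from the Naber–Valtorta volume estimates [NV], the dimension theorems of [BL], and Reifenberg's topological disk theorem [R].

Their improved bounds for NTA boundaries (Theorem B below) also use the quantitative stratification of [CNV].

### What is new

The contribution of this paper is the proof, which uses none of the results just listed. We attach a frequency $N(x,r)$ to the set $A$ itself and show that $\kappa(x)=\lim_{r\to0}N(x,r)$ exists. We then prove one chain of inequalities:
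$$\limsup_i\kappa(x_i)\le\operatorname{ord}_0p\le\deg p\le\kappa(x)$$
whenever $x_i\to x$ in $A$, $r_i\to0$ and $A_{x_i,r_i}\to\Sigma_p$. Parts (i)–(vi) are read off from it for all degrees at once. For the dimension bounds, a covering argument reduces the required information about polynomials to the implicit function theorem. No decay rate or volume estimate is needed.

The outside facts used for Theorem A are all textbook results: orthogonality of spherical harmonics, the maximum principle and Hopf's lemma, unique factorization and Gauss's lemma, the implicit function theorem, and the mass distribution principle. Several steps adapt known ideas; these are credited and proved where they occur.

Sections 2–4 prove Theorem A. Sections 5 and 6 prove the two companion theorems of [BET] and are not needed for Theorem A.

## 2. The frequency of a set

### Convergence of sets

For sets containing $0$, define the pseudometric
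$$\rho(E,F)=\sup_{z\in\mathbb R^n}\frac{|\operatorname{dist}(z,E)-\operatorname{dist}(z,F)|}{1+|z|^2}.$$
It is a metric on closed sets, and we always take limits to be closed. The numerator is at most $|z|$, so $E_i\to E$ means that the distance functions converge locally uniformly. Equivalently, every point of $E$ is a limit of points $z_i\in E_i$, and every cluster point of a sequence $z_i\in E_i$ lies in $E$. In particular,
$$E_i\to E,\quad E_i\ni z_i\to z,\quad s_i\to s>0\quad\Longrightarrow\quad \frac{E_i-z_i}{s_i}\to\frac{E-z}{s}.\tag{1}$$

Because $0\in E\cap F$, the supremum of the numerator over $B_R$ lies between $D_R(E,F)$ and $D_{2R}(E,F)$. Since $\mathcal S$ is dilation invariant, it follows that for all $R>0$,
$$\tfrac12\,\Theta_A^{\mathcal S}(x,r)\le\rho(A_{x,r},\mathcal S)\le 2R\,\Theta_A^{\mathcal S}(x,2Rr)+\tfrac1R.\tag{2}$$

### Zero sets

Let $P$ be the set of nonzero harmonic polynomials of degree at most $d$ that vanish at $0$. Write $p=p_1+\dots+p_d$ for the decomposition into homogeneous parts, which are harmonic. Let $\|\cdot\|$ be the norm of $L^2(\partial B_1)$, so that $\|p\|^2=\sum_j\|p_j\|^2$. The *initial form* of $p$ at $z$ is the lowest nonzero homogeneous part of $p(z+\cdot)$. Its degree is $\operatorname{ord}_zp$.

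The map $p\mapsto\Sigma_p$ is continuous on $P$. Indeed, let $p^i\to p$. Cluster points of zeros of the $p^i$ are zeros of $p$. Conversely, by the maximum principle, $p$ takes both signs in any ball centered on $\Sigma_p$, so $p^i$ vanishes somewhere in that ball for large $i$.

Normalizing $\|p\|=1$, we see that $\mathcal H_k$ and $\mathcal F_k$ are compact. Also, if $h$ is the initial form of $p$ at $z\in\Sigma_p$, then $s^{-\deg h}p(z+s\,\cdot)\to h$, and so
$$(\Sigma_p-z)/s\to\Sigma_h\quad\text{as }s\to0.\tag{3}$$

The next lemma is known. The argument goes back to Brelot–Choquet [BC] and Murdoch [M]; see also [LM, §2] and [LL, Theorem 1.3].

**Lemma 1.** *If $p,q\in P$ and $\Sigma_p=\Sigma_q$, then $q$ is a constant multiple of $p$.*

*Proof.* First, every nonconstant factor of $p$ changes sign. Otherwise $p=fg$ with $f\ge0$ nonconstant. The top-degree homogeneous parts then satisfy $p^*=f^*g^*$ and $f^*\ge0$. A homogeneous harmonic polynomial is orthogonal on the sphere to all polynomials of lower degree [ABR, Proposition 5.9]. This gives the contradiction
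$$0=\int_{\partial B_1}p^*g^*=\int_{\partial B_1}f^*(g^*)^2>0.$$
In particular, $p$ has no repeated factor.

Let $f$ be an irreducible factor of $p$. Choose linear coordinates $(x',x_n)$ so that $f$ takes both signs on some line $\{x'=a\}$. Then $f(x',\cdot)$ has a real zero for every $x'$ near $a$.

Suppose $f\nmid q$. By Gauss's lemma, $f$ and $q$ are coprime in $\mathbb R(x')[x_n]$. Clearing denominators in Bézout's identity gives polynomials $u,v,w$ with
$$uf+vq=w(x'),\qquad w\not\equiv0.$$
But $q$ vanishes wherever $f$ does, so $w$ vanishes near $a$, a contradiction.

Hence $p\mid q$, and by symmetry $q\mid p$. ∎

**Lemma 2.** *There is a function $N$ from the sets containing $0$ to $[1,d]$ with the following properties.*

- (a) *If $E_i\to Z\in\mathcal H_d$, then $N(E_i)\to N(Z)$.*
- (b) *For $p\in P$, the function $s\mapsto N(\Sigma_p/s)$ tends to $\operatorname{ord}_0p$ as $s\to0$ and to $\deg p$ as $s\to\infty$. It is either strictly increasing or a constant integer.*

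*Proof.* By Lemma 1, $p\mapsto\Sigma_p$ induces a continuous bijection from the projective space $P/\mathbb R^\times$ onto $\mathcal H_d$. By compactness it is a homeomorphism. Therefore
$$N(\Sigma_p)=\frac{\sum_j j\,\|p_j\|^2}{\sum_j\|p_j\|^2}$$
is well defined and continuous on $\mathcal H_d$. (It is Almgren's frequency of $p$ on $B_1$.)

For any other set $E\ni0$, choose a $\rho$-nearest element $\pi(E)\in\mathcal H_d$ and put $N(E)=N(\pi(E))$. Since $\rho(\pi(E),Z)\le2\rho(E,Z)$ for $Z\in\mathcal H_d$, (a) follows.

Since $\Sigma_p/s=\Sigma_{p(s\,\cdot)}$, we have
$$N(\Sigma_p/s)=\sum_j jw_j,\qquad w_j=\frac{s^{2j}\|p_j\|^2}{\sum_l s^{2l}\|p_l\|^2}.$$
This gives the two limits. The derivative with respect to $\log s$ is twice the variance $\sum j^2w_j-(\sum jw_j)^2$, which is positive unless $p$ is homogeneous. ∎

## 3. The stratification

Given $A$, a *blow-up sequence* is a sequence $A_{x_i,r_i}$ with $x_i\in A$, $x_i\to x\in A$ and $r_i\to0$. Its limit, if it exists, is a *blow-up* of $A$. We use the following criterion.

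> **(∗)** $A$ is well approximated by $\mathcal S$ along $E$ if and only if every blow-up sequence with $x_i,x\in E$ has a subsequence converging to a member of $\mathcal S$.

For "only if", apply the definition to $K=\{x,x_1,x_2,\dots\}$, then use the second inequality in (2) and the compactness of $\mathcal S$. For "if", a failure of the definition gives a blow-up sequence with $x_i,x\in E$ and $\Theta_A^{\mathcal S}(x_i,r_i)$ bounded away from zero. By the first inequality in (2), no subsequence converges to a member of $\mathcal S$.

From now on $A$ is well approximated by $\mathcal H_d$, so every blow-up sequence has a subsequence converging to some $\Sigma_p$ with $p\in P$. Put
$$N(x,r)=N(A_{x,r}).$$

The next lemma is a version for sets of the three-annulus argument in elliptic PDE. Propagation from one scale to all smaller scales is also the theme of [B2] and [BL].

**Lemma 3.** *Let $K\subseteq A$ be compact and let $\gamma\in\mathbb R\setminus\mathbb Z$. There is $r_0>0$ such that, for $x\in K$ and $0<r\le r_0$,*
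$$N(x,r)<\gamma\quad\Longrightarrow\quad N(x,sr)<\gamma\ \text{ for all }0<s\le\tfrac12 .$$

*Proof.* Every $s\in(0,\frac12]$ is a finite product of numbers in $[\frac14,\frac12]$. By iteration it suffices to treat $s\in[\frac14,\frac12]$.

If this case fails, there are $x_i\in K$, $r_i\to0$ and $s_i\in[\frac14,\frac12]$ with
$$N(x_i,r_i)<\gamma\le N(x_i,s_ir_i).$$
Along a subsequence, $x_i$ converges in $K$, $s_i\to s$, and $A_{x_i,r_i}\to Z\in\mathcal H_d$. By (1) and Lemma 2(a),
$$N(Z)\le\gamma\le N(Z/s).$$
Since $s<1$, Lemma 2(b) forces both ends to be the same integer. This contradicts $\gamma\notin\mathbb Z$. ∎

**Proposition 4.** *For each $x\in A$, the limit $\kappa(x)=\lim_{r\to0}N(x,r)$ exists and lies in $\{1,\dots,d\}$. If $x_i\to x$ in $A$, $r_i\to0$, and $A_{x_i,r_i}\to\Sigma_p$ with $p\in P$, then*
$$\limsup_i\kappa(x_i)\le\operatorname{ord}_0p\le\deg p\le\kappa(x).\tag{4}$$
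*If in addition $y_i\in A$ and $(y_i-x_i)/r_i\to z$, then*
$$\limsup_i\kappa(y_i)\le\operatorname{ord}_zp.\tag{5}$$

*Proof.* By Lemma 3 with $K=\{x\}$, no non-integer lies strictly between $\liminf_{r\to0}N(x,r)$ and $\limsup_{r\to0}N(x,r)$. So the limit exists.

To prove (4), fix $s>0$ and note that $N(x_i,sr_i)\to N(\Sigma_p/s)$. We apply Lemma 3 twice, with $K=\{x,x_1,x_2,\dots\}$.

*Passing to smaller scales.* Let $\gamma>N(\Sigma_p/s)$ be a non-integer. For large $i$ we have $N(x_i,sr_i)<\gamma$, and hence $\kappa(x_i)\le\gamma$. Thus
$$\limsup_i\kappa(x_i)\le N(\Sigma_p/s).$$

*Arriving from larger scales.* Put $t_i=(r_i+|x_i-x|)^{1/2}$. Then $t_i$, $r_i/t_i$ and $|x_i-x|/t_i$ all tend to $0$. Pass to a subsequence along which $A_{x,t_i}$ converges to a member of $\mathcal H_d$. By (1), $A_{x_i,t_i}$ has the same limit, so
$$\lim_i N(x_i,t_i)=\lim_i N(x,t_i)=\kappa(x).$$
Let $\gamma>\kappa(x)$ be a non-integer. For large $i$ we have $N(x_i,t_i)<\gamma$ and $sr_i\le t_i/2$, and hence $N(x_i,sr_i)<\gamma$. Thus
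$$N(\Sigma_p/s)\le\kappa(x).$$

Letting $s\to0$ in the first bound and $s\to\infty$ in the second proves (4). Taking a blow-up with $x_i=x$ shows that $\kappa(x)=\deg p\in\{1,\dots,d\}$.

For (5), note that $y_i\to x$ and, by (1), $A_{y_i,r_i}\to\Sigma_{p(z+\cdot)}$. Now apply (4). ∎

**Proof of Theorem A, (i)–(vi).** Put $A_k=\{x\in A:\kappa(x)=k\}$.

*(ii) and (v).* Suppose $x_i\to x$ in $A$ with $\kappa(x)\le k$ and $\kappa(x_i)\ge k+1$. A convergent subsequence of $A_{x_i,1/i}$ then contradicts (4). This proves (ii), and (v) follows.

*(iii).* By (4), a blow-up with $x\in U_k$ has $\deg p\le k$. By (∗), $A$ is well approximated by $\mathcal H_k$ along $U_k$. Now $\Theta_A^{\mathcal H_k}(x,r)$ depends only on $A\cap B(x,2r)$. By (ii), it therefore equals $\Theta_{U_k}^{\mathcal H_k}(x,r)$ for all $x$ in a given compact subset of $U_k$, once $r$ is small.

*(iv).* If $x_i,x\in A_k$, then (4) gives $\operatorname{ord}_0p=\deg p=k$, so $\Sigma_p\in\mathcal F_k$. Apply (∗).

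*(i).* Points of $A_k$ are $\mathcal F_k$ points by (iv). Conversely, at an $\mathcal F_k$ point $x$, some blow-up with $x_i=x$ lies in $\mathcal F_k$. Then (4) gives $\kappa(x)=k$.

*(vi).* Let $x\in A$ and take a blow-up $A_{x,r_i}\to\Sigma_p$. Choose $w\notin\Sigma_p$, and let $z\in\Sigma_p$ be nearest to $w$. Hopf's lemma in $B(w,|w-z|)$ gives $\operatorname{ord}_zp=1$. Choose $y_i\in A$ with $(y_i-x)/r_i\to z$. Then $y_i\to x$, and $y_i\in A_1$ for large $i$ by (5). ∎

## 4. Dimension

For a homogeneous polynomial $h$ of degree $k\ge1$, put
$$V(h)=\{v\in\mathbb R^n:\partial_vh\equiv0\},\qquad \nu(h)=n-\dim V(h).$$
Thus $\nu(h)\ge1$ is the number of variables on which $h$ really depends. If $h$ is harmonic and $k\ge2$, then $\nu(h)\ge2$, because harmonic functions of one variable are affine.

The following observation is standard in the study of nodal sets; compare [CF] and [H].

**Lemma 5.** *Let $p\in P$, $k\geq1$ and $S=\{z:\operatorname{ord}_zp=k\}$. If the initial form $h$ of $p$ at each point of $S$ has $\nu(h)\ge m$, then $\dim_HS\le n-m$.*

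*Proof.* The functions $\partial^\beta p$ with $|\beta|=k-1$ vanish on $S$. Their differentials at $z\in S$ are the linear forms $\partial^\beta h$, whose common kernel is $V(h)$. So $m$ of these differentials are independent. By the implicit function theorem, near $z$ the set $S$ lies in a submanifold of dimension $n-m$. Countably many such neighborhoods cover $S$. ∎

We now pass from Hausdorff bounds on blow-ups to Minkowski bounds on $A$. The principle is Furstenberg's (see [F, §5.1]). We prove what we need directly, by an iterated covering of the kind used in Federer–Almgren dimension reduction.

**Lemma 6.** *Let $E\subseteq A_a\cup\dots\cup A_b$ be compact and let $\alpha>0$. Suppose that*
$$\dim_H\{z:a\le\operatorname{ord}_zp\le b\}<\alpha$$
*for every blow-up $\Sigma_p$ of $A$. Then $\overline{\dim}_ME\le\alpha$.*

*Proof.* We claim that there is $\delta>0$ such that, for all $x\in E$ and $0<r\le\delta$, the set $E\cap B(x,r)$ is covered by finitely many balls $B(y_j,s_jr)$ with
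$$y_j\in E,\qquad s_j\ge\delta,\qquad \sum_j s_j^\alpha\le\tfrac12.\tag{6}$$

If not, let $(x_i,r_i)$ be a counterexample for $\delta=1/i$. Along a subsequence, $x_i\to x\in E$ and $A_{x_i,r_i}\to\Sigma_p$. By (4), $\deg p\le b$. Hence the compact set
$$T=\{z\in\overline{B_1}:\operatorname{ord}_zp\ge a\}$$
has Hausdorff dimension less than $\alpha$. Cover it by finitely many open balls whose diameters $s_j$ satisfy $\sum s_j^\alpha\le\frac12$.

By (5), every cluster point of a sequence $z_i\in E_{x_i,r_i}\cap B_1$ lies in $T$. So these balls cover $E_{x_i,r_i}\cap B_1$ for large $i$. Discard those that miss $E_{x_i,r_i}$, and enlarge each remaining one to a ball of radius $s_j$ centered on $E_{x_i,r_i}$. Once $1/i<\min_js_j$, scaling back gives a cover as in (6). This contradiction proves the claim.

Now cover $E$ by $L$ balls of radius $\delta$ centered on $E$, and let $0<\varepsilon<\delta$. Repeatedly replace every ball of radius greater than $\varepsilon$ by the balls given by (6). Each replacement multiplies radii by at most $2^{-1/\alpha}$, so the process stops. The sum of the $\alpha$-th powers of the radii never exceeds $L\delta^\alpha$, and all final radii lie in $(\delta\varepsilon,\varepsilon]$. Thus $E$ is covered by at most $L\varepsilon^{-\alpha}$ balls of radius $\varepsilon$. ∎

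**Proof of Theorem A, (vii) and (viii).** By Lemma 5, every $p\in P$ satisfies
$$\dim_H\Sigma_p\le n-1,\qquad \dim_H\{z:\operatorname{ord}_zp\ge2\}\le n-2.$$
Since $A$ is closed, so is $A\setminus A_1$. Apply Lemma 6 to $A\cap\overline{B_R}$ with $(a,b)=(1,d)$, and to $(A\setminus A_1)\cap\overline{B_R}$ with $(a,b)=(2,d)$. This gives $\overline{\dim}_MA\le n-1$ and (viii).

It remains to show $\dim_HA\ge n-1$. Fix $x_0\in A_1$, which exists by (vi), and fix $0<s<\frac1{10}$. By (ii) and (iv), there is $r_0>0$ such that
$$\Theta_A^{\mathcal F_1}(x,r)<s\quad\text{for all }x\in A\cap\overline{B(x_0,r_0)}\text{ and }0<r\le r_0.$$
For such $x$ and $r$, take a maximal $5sr$-separated set in the intersection of $B(x,r/2)$ with an approximating hyperplane through $x$. It has at least $m=\lceil(10s)^{1-n}\rceil$ points, each within $sr$ of $A$. So $B(x,r)$ contains $m$ closed balls of radius $sr$, centered on $A$ and at mutual distance at least $sr$.

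Iterating from $B(x_0,r_0)$ produces a Cantor set contained in the closed set $A$. Give each ball of generation $j$ mass $m^{-j}$. A set of diameter less than $s^jr_0$ meets at most one such ball. By the mass distribution principle,
$$\dim_HA\ge\frac{\log m}{\log(1/s)}.$$
The right side tends to $n-1$ as $s\to0$. This completes the proof of Theorem A. ∎

## 5. Boundaries of two-sided NTA domains

**Theorem B** ([BET, Theorem 1.8]). *In Theorem A, suppose that $A$ is closed and that $\mathbb R^n\setminus A$ is the union of two complementary NTA domains $\Omega^\pm$, so that $\partial\Omega^\pm=A$. Then*
$$\overline{\dim}_M(A\setminus A_1)\le n-3,\qquad \dim_H(A_2\cup A_4\cup\cdots)\le n-4.$$
*A negative bound means that the set is empty.*

Of the NTA conditions [JK] we use only the Harnack chain condition, in the following form.

> **(H)** For each $L>1$ there is $L'>1$ such that the following holds for all small $r$ and all $x\in A$. Any two points of $B(x,Lr)$ that lie in the same domain $\Omega^\pm$, at distance at least $r/L$ from $A$, are joined by a path in $B(x,L'r)$ that stays at distance at least $r/L'$ from $A$.

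Indeed, a Harnack chain between such points consists of boundedly many overlapping balls, each with radius comparable to its distance from $A$. Consecutive radii are therefore comparable, so all the radii are comparable to $r$.

*Proof.* **Step 1: the complement of a blow-up has at most two components.** Let $A_{x_i,r_i}\to Z$ and take $w_1,w_2,w_3\notin Z$. Choose $L>1$ so that these points lie in $B_L$ at distance greater than $1/L$ from $Z$. For large $i$, two of the points $x_i+r_iw_j$ lie in the same domain, and (H) applies to them. After rescaling, we get a path in $B_{L'}$ that joins two of the $w_j$ and stays at distance at least $1/L'$ from $A_{x_i,r_i}$. For large $i$, any such path misses $Z$.

**Step 2: initial forms.** Let $A_{x_i,r_i}\to\Sigma_p$ be a blow-up, and let $h$ be the initial form of $p$ at a point $z$ of order $k\ge2$. We claim that
$$\nu(h)\ge3,\qquad\text{and}\qquad \nu(h)\ge4\ \text{ if $k$ is even.}\tag{7}$$

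Choose $y_i\in A$ with $(y_i-x_i)/r_i\to z$. Then $A_{y_i,sr_i}\to(\Sigma_p-z)/s$ for each $s>0$. By (3) and a diagonal argument, $\Sigma_h$ is a blow-up of $A$. By Step 1, the nonempty sets $\{h>0\}$ and $\{h<0\}$ are connected. The same holds for the restriction of $h$ to $V(h)^\perp\cong\mathbb R^{\nu(h)}$, which is harmonic.

If $\nu(h)=2$, this restriction has the form $\operatorname{Re}(c\zeta^k)$. Its zero set cuts the plane into $2k>2$ sectors, a contradiction.

If $\nu(h)=3$ and $k$ is even, we use an observation of Lewy [L]. The sets $\{\pm h>0\}\cap S^2$ are open, connected and antipodally symmetric. So each contains a path joining a pair of antipodal points. These paths project to disjoint noncontractible loops in $\mathbb{RP}^2$. That is impossible, since two such loops have intersection number $1$ modulo $2$. This proves (7).

**Step 3: conclusion.** A point of $A_k$ has a blow-up in $\mathcal F_k$. So (7) shows that $A\setminus A_1$ is empty if $n=2$, and that $A_k$ is empty for even $k$ if $n\le3$.

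For $n\ge3$, combine (7) with Lemmas 5 and 6, taking $(a,b)=(2,d)$. This gives $\overline{\dim}_M(A\setminus A_1)\le n-3$.

For $n\ge4$ and even $k$, take $a=b=k$ instead. Every compact subset of $A_k$ then has upper Minkowski dimension at most $n-4$. By (ii) and (v), $A_k$ is locally closed, hence $\sigma$-compact. Therefore $\dim_HA_k\le n-4$. ∎

## 6. Detectability

Our proof of Theorem A bypasses the following result, but Lemma 1 also gives it quickly.

**Theorem C** ([BET, Theorem 1.4]; [B2] for $k=1$). *Let $1\le k<d$. There are $\delta,C>0$, depending only on $n,d,k$, with the following property. If $p$ is a harmonic polynomial of degree $d$ and $x\in\Sigma_p$, then*
$$\operatorname{ord}_xp\le k\iff\Theta_{\Sigma_p}^{\mathcal H_k}(x,r)<\delta\ \text{ for some }r>0.$$
*For every such $r$ and all $0<s<1$, we have $\Theta_{\Sigma_p}^{\mathcal H_k}(x,sr)<Cs^{1/k}$.*

*Proof.* As in [BET], we compare $p$ with its low-order part. For $p\in P$ with $\|p\|=1$, write $\tilde p=p_1+\dots+p_k$ and $\theta(s)=\Theta_{\Sigma_p}^{\mathcal H_k}(0,s)$. After translating, dilating and normalizing, it suffices to find $\delta$ and $C$ such that:

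- (a) if $\theta(1)<\delta$, then $\|\tilde p\|\ge\delta$;
- (b) if $\tilde p\ne0$, then $\theta(s)\le C(s/\|\tilde p\|)^{1/k}$ for $0<s<1$.

Suppose (a) fails for every $\delta$. By compactness and the continuity of $p\mapsto\Sigma_p$, there are $p,q\in P$ with
$$\operatorname{ord}_0p>k\ge\deg q,\qquad \Sigma_p\cap B_1=\Sigma_q\cap B_1.$$
By (3), the initial forms of $p$ and $q$ at $0$ have the same zero set. Their degrees differ, contradicting Lemma 1.

For (b), put
$$\lambda=\|\tilde p(s\,\cdot)\|,\qquad u=p(s\,\cdot)/\lambda,\qquad q=\tilde p(s\,\cdot)/\lambda,\qquad \varepsilon=s/\|\tilde p\|.$$
Then $\lambda\ge s^k\|\tilde p\|$, so $\|u-q\|\le s^{k+1}/\lambda\le\varepsilon$. Since $\theta\le1$, we may assume that $\varepsilon$ is small in terms of $n,d,k$.

As $\|q\|=1$ and $\deg q\le k$, compactness gives $c=c(n,k)>0$ with $\max_{|\beta|\le k}|\partial^\beta q|\ge2c$ on $\overline{B_1}$. Hence both $w=q$ and $w=u$ satisfy $\max_{|\beta|\le k}|\partial^\beta w|\ge c$ there.

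Let $z\in B_1\setminus\Sigma_w$ and $t=\operatorname{dist}(z,\Sigma_w)<1$. The function $w$ has one sign on $B(z,t)$. Harnack's inequality and the interior derivative estimates give $t^{|\beta|}|\partial^\beta w(z)|\le C|w(z)|$ for $|\beta|\le k$. Thus
$$\operatorname{dist}(z,\Sigma_w)^k\le C|w(z)|\qquad(z\in B_1,\ w\in\{u,q\}).$$
At a zero in $B_1$ of either of $u,q$, the other has absolute value at most $C\varepsilon$. Therefore $\theta(s)\le D_1(\Sigma_u,\Sigma_q)\le C\varepsilon^{1/k}$. ∎
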